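\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Note}{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{Spherical rank rigidity without a curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shankar, Spatzier and Wilking proved that a complete simply connected manifold with sectional curvature at most $1$ is symmetric of rank one if every geodesic has a conjugate point at time $\pi$. We study this condition with no assumption on curvature. In odd dimensions we obtain a complete classification: the manifold is a round sphere, or a Zoll sphere whose geodesics all close up at time $\pi$. In every dimension at least three, we show that the manifold is symmetric as soon as one of its points is not the base of a geodesic loop of length at most $\pi$, or $\pi$ is the first conjugate time along the geodesics from one point.
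\end{abstract}

\maketitle

\section{Introduction}

Rank rigidity theorems recognize symmetric spaces from one special Jacobi field along each geodesic. The first was proved for nonpositive curvature by Ballmann \cite{Ballmann} and Burns and Spatzier \cite{BS}. Hamenst\"adt found the analogue for sectional curvature $\kappa\le -1$ \cite{Ham}. Shankar, Spatzier and Wilking then showed that a complete simply connected manifold with $\kappa\le 1$ is a compact rank one symmetric space if every geodesic has a conjugate point at time $\pi$ \cite{SSW}.

Less is known when the upper curvature bound is dropped. For rank defined by parallel vector fields, Schmidt, Shankar and Spatzier studied manifolds with $\kappa\ge1$ and large spherical rank \cite{SSS}. In dimension three, Bettiol and Schmidt \cite{BeS} and Lin \cite{Lin} proved rigidity with no curvature assumption at all. In a different direction, Allamigeon \cite{All} and Warner \cite{War} described the cut locus of a point whose first conjugate points have constant distance and constant multiplicity.

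This leaves the question of which manifolds satisfy the hypothesis of \cite{SSW} once the curvature bound is deleted. We answer it completely in odd dimensions.

Since several notions of rank are in use, let us fix ours. Throughout, $M$ is a complete connected smooth Riemannian manifold of dimension $n\ge3$, and geodesics have unit speed. We say that $M$ has \emph{positive spherical rank} if $\gamma(\pi)$ is conjugate to $\gamma(0)$ along every geodesic $\gamma$. The conjugate point need not be the first one, and its multiplicity may vary. A manifold is \emph{Zoll} if all its geodesics are closed with the same least period, which we call its \emph{period}.

\begin{theorem}\label{thm:main}
Let $M$ be simply connected and of odd dimension. Then $M$ has positive spherical rank if and only if one of the following holds:
\begin{enumerate}
\item $M$ is a round sphere of curvature $j^2$ for an odd integer $j$;
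\item $M$ is homeomorphic to a sphere and is Zoll of period $\pi/j$ for an integer $j\ge1$.
\end{enumerate}
\end{theorem}

The second class contains many nonsymmetric metrics, see Example~\ref{ex:zoll}. Its geodesics all close up at time $\pi$, so a single geodesic can rule it out. Passing to the universal cover, we get the following.

\begin{corollary}
Let $M$ have odd dimension and positive spherical rank. If $\gamma(\pi)\neq\gamma(0)$ for one geodesic $\gamma$, then $M$ has constant curvature. If the diameter of $M$ exceeds $\pi/2$, then $M$ has constant curvature $1$.
\end{corollary}

In arbitrary dimension, we can replace the curvature bound by a condition on one pair of points.

\begin{theorem}\label{thm:pair}
Let $M$ be simply connected with positive spherical rank. Suppose there are points $p,q\in M$, possibly equal, such that no geodesic of length at most $\pi$ from $p$ to $q$ contains a point conjugate to its initial point. Then $M$ is a compact rank one symmetric space of diameter $\pi$.
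\end{theorem}

The hypothesis holds with $q=p$ if there is no geodesic loop of length at most $\pi$ at $p$. By Sard's theorem, it also holds for almost every $q$ if $\pi$ is the first conjugate time along all geodesics from $p$. In particular, a simply connected manifold with constant finite first conjugate distance is symmetric. By Rauch's theorem, this includes the case $\kappa\le1$.

The proof in \cite{SSW} uses the equality case of Rauch's theorem to build totally geodesic spheres. That tool is not available here. We study instead the set $Z$ of endpoints of the geodesics of length $\pi$ from a point $p$. It has codimension at least two, but it may be very singular. We first show that the directions in which these geodesics arrive at $Z$ occur in opposite pairs, and that generically the two geodesics in a pair have the same index. Hence all geodesics are closed, and there is a gap between the indices of geodesics shorter and longer than $\pi$. The main step, Theorem~\ref{thm:key}, shows that the largest index below the gap is detected by the cohomology of a space of paths. It uses Smith theory for the reversal of loops. Under the hypotheses above this index must then vanish, unless the geodesics close up at time $\pi$. Its vanishing makes $M$ a Blaschke manifold.

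\begin{Note}
We quote two recent preprints. Theorem~\ref{thm:pair} uses the solution of the Blaschke conjecture \cite{Blaschke}. Theorem~\ref{thm:main} needs only the classical case of spheres, and for $n\ge5$ it rests on published results alone. For $n=3$ it uses Dittmer's theorem \cite{Dit}.

A unit normal parallel field $E$ with $R(E,\dot\gamma)\dot\gamma=E$ gives the Jacobi field $\sin(t)E$. So our theorems apply when every geodesic carries such a field. We do not decide whether a nonround metric as in Theorem~\ref{thm:main}(2) can have this stronger property. For $n=3$ it cannot, by \cite{Lin}.
\end{Note}

In even dimensions our classification is incomplete. Theorem~\ref{thm:zoll} proves the following statement for Zoll manifolds on which the conjugate points at $\pi$ have multiplicity at least two. We expect it to hold in general.

\begin{Conjecture}
A simply connected manifold of positive spherical rank is a compact rank one symmetric space, unless all its geodesics close up at time $\pi$.
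\end{Conjecture}

\section{Preliminaries}

\subsection{Conventions and known results}

We write $\gamma_v$ for the geodesic with initial vector $v$, $\phi_t$ for the geodesic flow, and $S_pM$ for the unit sphere in $T_pM$. Cohomology is sheaf cohomology with coefficients in $\F$. For a closed subset $C\subset A$, we write $H^*_C(A)=H^*(A,A\setminus C)$.

A closed manifold is \emph{Blaschke} if its injectivity radius equals its diameter.

\begin{theorem}[\cite{Blaschke}]\label{thm:blaschke}
Every Blaschke manifold is a compact rank one symmetric space.
\end{theorem}

For topological spheres this is due to Berger, Kazdan, Weinstein and Yang, see \cite[Appendices D and E]{Besse} and \cite{Yang}.

\begin{theorem}\label{thm:berger}
Let $M$ be closed, simply connected and of odd dimension, with all geodesics closed. Then $M$ is homeomorphic to a sphere and is Zoll.
\end{theorem}

Indeed, by theorems of Bott, Samelson and McCleary, $M$ has the integral cohomology of a simply connected compact rank one symmetric space, see the introduction of \cite{RW}. So $M$ is a homotopy sphere, and hence a topological sphere. It is Zoll by Radeschi and Wilking \cite{RW} if $n\ge5$, and by Dittmer \cite[Theorem A]{Dit} if $n=3$.

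We use two more standard facts. If a smooth map has rank at most $r$ on a set, then the image of that set has Hausdorff dimension at most $r$ \cite[3.4.3]{Fed}. If all critical points between two regular levels of a proper function have index at least $a$ and index plus nullity at most $b$, then the upper sublevel set is obtained from the lower one, up to homotopy, by attaching cells of dimensions between $a$ and $b$. This follows by approximation with a Morse function, as in \cite[\S22]{Mil}.

\subsection{Degenerate conic Lagrangians}\label{sec:lag}

Let $L$ be a closed embedded $n$-dimensional submanifold of $T^*M\setminus0$. We assume that $L$ is invariant under positive scalars and that the Liouville form vanishes on $L$. The \emph{rank} of a point of $L$ is the rank of the projection $\varpi:L\to M$ there. \emph{For the rest of this section, we assume that every point has rank at most $n-2$.}

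A point is \emph{regular} if the rank is constant near it. The rank is lower semicontinuous, so regular points are open and dense, and points of maximal rank are regular. We write $N^*W$ for the conormal bundle of a submanifold $W$.

The first lemma is a version of the classical completeness of nullity foliations, cf.~\cite{Fer}.

\begin{lemma}\label{lem:exit}
Let $\xi\in L$ be regular of rank $r$, and let $z=\varpi(\xi)$.
\begin{enumerate}
\item There is an $r$-dimensional submanifold $W\ni z$ such that $L$ and $N^*W$ coincide near $\xi$.
\item Let $c$ be a path in $N_z^*W\setminus0$ starting at $\xi$. Suppose there is a point of $c$ near which $L$ and $N^*W$ do not coincide, and let $\zeta$ be the first one. Then $\zeta\in L$, and $\zeta$ is a limit of points of rank greater than $r$.
\end{enumerate}
\end{lemma}

We call $\zeta$ the \emph{exit point} of $c$.

\begin{proof}
By the constant rank theorem, $\varpi$ maps a neighborhood of $\xi$ submersively onto a submanifold $W$. This neighborhood lies in $N^*W$ because the Liouville form vanishes on it. It is open in $N^*W$ because the dimensions agree.

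For (2), we have $\zeta\in L$ since $L$ is closed, and $T_\zeta L=T_\zeta N^*W$ by continuity. So $\zeta$ has rank $r$. If it is not a limit of points of larger rank, then it is regular, and $L=N^*W'$ near $\zeta$ for some $W'$. Near a slightly earlier point of $c$ we then have $N^*W=N^*W'$. Projecting to $M$ gives $W=W'$ near $z$. Hence $L=N^*W$ near $\zeta$, a contradiction.
\end{proof}

The next two propositions are immediate from Lemma~\ref{lem:exit} when points of maximal rank are dense, as they are for connected real analytic $L$. Compare Urabe's results on analytic submanifolds of spheres with degenerate Gauss map \cite{Ura}. The difficulty in the smooth case is that the rank may drop on an open set.

\begin{proposition}\label{prop:sym}
We have $L=-L$.
\end{proposition}

\begin{proof}
Let $K$ be the closure in $L$ of the set of points near which $L$ and $-L$ coincide. Then $K=-K$, and $L$ and $-L$ are tangent along $K$. Suppose that the open set $O=L\setminus K$ is not empty. Choose $\xi\in O$ whose rank $r$ is maximal in $O$. Then $\xi$ is regular. Take $z$ and $W$ as in Lemma~\ref{lem:exit}.

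Since $n-r\ge2$, there is a path $c$ from $\xi$ to $-\xi$ in $N_z^*W\setminus0$. It has an exit point, for otherwise $L$ and $-L$ would both equal $N^*W$ near $\xi$. The exit point lies in $K$ by the choice of $r$. Let $\zeta$ be the first point of $c$ in $K$. At $\zeta$, the manifolds $L$, $-L$ and $N^*W$ have the same tangent space.

Choose coordinates $(x,y)\in\R^r\times\R^{n-r}$ centered at $z$ with $W=\{y=0\}$, and let $(\alpha,\eta)$ be the dual coordinates. Near $\zeta$, the Lagrangians $\pm L$ are graphs
\[
y=\partial_\eta h_\pm(x,\eta),\qquad \alpha=-\partial_xh_\pm(x,\eta)
\]
over a product of balls $B=B_1\times B_2$. The rank of $\pm L$ over $(x,\eta)$ is $r+\rk\partial_\eta^2h_\pm$. Let $A\subset B$ be the interior of $\{dh_+=dh_-\}$. A point of either graph belongs to $K$ exactly when it lies over $\overline A$.

On $\overline A$ we have $\partial_\eta^2h_+=\partial_\eta^2h_-$. Over $B\setminus\overline A$ the two graphs lie in $O$ and $-O$, where the rank is at most $r$. So both Hessians vanish there. Thus $\partial_\eta^2(h_+-h_-)=0$ on all of $B$, and
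\[
h_+-h_-=a(x)+\langle b(x),\eta\rangle .
\]
It follows that $A=A_1\times B_2$, where $A_1$ is the interior of $\{b=0,\ da=0\}$. Since $\zeta\in K$, the whole slice $\{0\}\times B_2$ lies in $\overline A$. But the points of $c$ just before $\zeta$ lie over this slice and belong to $O$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:path}
Every regular point $\xi\in L$ is joined to $-\xi$ by a path in $L$ along which the rank is constant.
\end{proposition}

\begin{proof}
The path will lie in one fiber. So we may replace $M$ by a coordinate chart, regard $L$ as a submanifold of $\R^{2n}$, and consider only covectors of Euclidean length one. An \emph{arc} is a curve
\[
c(\theta)=(z,\,a\cos\theta+b\sin\theta),\qquad 0\le\theta\le\theta_1,
\]
where $a,b$ are orthonormal and $0\le\theta_1\le\pi$. It is a \emph{half circle} if $\theta_1=\pi$.

For a submanifold $V\subset\R^{2n}$, let $\Pi$ be the orthogonal projection onto $TV$, viewed as a matrix-valued function on $V$. Let $D_j$ be differentiation along the vector field $\Pi e_j$. We call the entries of $D_{j_1}\cdots D_{j_l}\Pi$ the \emph{jet functions} of $V$ of order $l\ge0$. Two submanifolds \emph{osculate} at a common point if all corresponding jet functions agree there.

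Locally, a conormal bundle is parametrized by $(u,\eta)\mapsto(w(u),\sum_\beta\eta_\beta\nu_\beta(u))$, where the $\nu_\beta$ form a conormal frame. The Jacobian matrix $J$ of this map is affine in $\eta$. We have $\Pi=J(J^TJ)^{-1}J^T$, and the components of $D_j$ in the coordinates $(u,\eta)$ are $(J^TJ)^{-1}J^Te_j$. Hence, on each fiber, a jet function of order $l$ is a quotient of polynomials in $\eta$ with nowhere vanishing denominator. The degrees are bounded by a constant $d_l$ depending only on $n$ and $l$.

Call an arc $c$ in $L$ \emph{tame} if each jet function $g$ of $L$, of order $l$, satisfies a relation
\[
F_1\cdot(g\circ c)=F_2,
\]
where $F_1,F_2$ are trigonometric polynomials of degree at most $d_l$, not both zero. Normalizing the pair $(F_1,F_2)$ shows that a limit of tame arcs is tame. If $\theta_1>0$, then $F_1\ne0$, and the continuous function $g\circ c=F_2/F_1$ is real analytic on $[0,\theta_1]$.

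\begin{claim}\label{cl:osc}
If $L$ osculates $N^*W$ at the initial point of a tame arc $c$, then it does so along all of $c$.
\end{claim}

We may assume $\theta_1>0$. The vector $c'(0)=(0,b)$ is tangent to $N^*W$, so $b\in N_z^*W$ and $c$ lies in $N^*W$. On both manifolds we have $(g\circ c)'=\sum_jc_j'\cdot(D_jg)\circ c$. By induction, corresponding jet functions have the same Taylor series along $c$ at $\theta=0$. Both are analytic along $c$, and the claim follows.

Let $U_r$ be the set of regular points of rank $r$.

\begin{claim}\label{cl:chain}
Each unit covector in $\overline{U_r}$ is the initial point of a chain of $n-1-r$ consecutive tame arcs, the last of which is a half circle.
\end{claim}

We use descending induction on $r$. Constant arcs are allowed, so a shorter chain can always be lengthened. Limits of such chains are again such chains, so it suffices to treat a point of $U_r$. Take $W$ as in Lemma~\ref{lem:exit}, and follow a half circle in $N_z^*W$ from this point. If there is no exit point, the half circle is tame. Otherwise the arc up to the exit point $\zeta$ is tame, because $L$ osculates $N^*W$ along it. Points of rank greater than $r$ form an open set in which regular points are dense. So $\zeta\in\overline{U_{r'}}$ for some $r'>r$, and we append a chain starting at $\zeta$. This proves the claim.

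Now let $\xi$ be regular. Claim~\ref{cl:chain} gives a path $c_1$ from $\xi$ to a point $\zeta$, followed by a half circle $c_2$ from $\zeta$ to $-\zeta$. By Claim~\ref{cl:osc}, $L$ is tangent to one fixed conormal bundle along both, so the rank is constant on them. By Proposition~\ref{prop:sym}, the path $-c_1$ also lies in $L$ and has the same rank. Follow $c_1$, then $c_2$, and then $-c_1$ backwards.
\end{proof}

\section{Rigidity at a point}\label{sec:point}

In this section we fix $p\in M$, and assume only that every geodesic from $p$ has a conjugate point at time $\pi$. Then no such geodesic minimizes beyond $\pi$, so $M$ is compact. Define
\[
f:S_pM\to M,\quad f(v)=\gamma_v(\pi),\qquad Z=f(S_pM).
\]
Let $m(v)\ge1$ be the multiplicity of the conjugate point of $\gamma_v$ at $\pi$. Let $i(v)$ be the number of conjugate points in $(0,\pi)$, counted with multiplicity. Put
\[
m_0=\min_v m(v),\qquad i_0=\max_v i(v).
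\]
We identify $TM$ with $T^*M$ and set
\[
L=\{s\,\dot\gamma_v(\pi): s>0,\ v\in S_pM\}.
\]
The Liouville form vanishes on $L$ by the Gauss lemma. The rank at $\dot\gamma_v(\pi)$ is $\rk df_v=n-1-m(v)$. So Section~\ref{sec:lag} applies to $L$.

\begin{lemma}\label{lem:gap}
There is an involution $\sigma$ of $S_pM$ with $\gamma_v(2\pi-t)=\gamma_{\sigma v}(t)$. In particular $\gamma_v(2\pi)=p$. Moreover, for every $v$:
\begin{enumerate}
\item $\gamma_v$ has exactly $I:=2i_0+m_0$ conjugate points in $(0,2\pi)$;
\item $i(v)+m(v)\ge i_0+m_0$;
\item if $m(v)=m_0$, then $i(v)=i_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sym}, we can define $\sigma$ by $\dot\gamma_{\sigma v}(\pi)=-\dot\gamma_v(\pi)$. This gives the first assertion. Consequently, a normal Jacobi field along $\gamma_v$ vanishes at $0$ if and only if it vanishes at $2\pi$. So the index of $\gamma_v|_{[0,2\pi]}$ is
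\begin{equation}\label{eq:index}
I'=i(v)+m(v)+i(\sigma v).
\end{equation}
The index is constant in any connected family of geodesics with constant nullity. These loops all have nullity $n-1$, so $I'$ does not depend on $v$.

By the same principle and Proposition~\ref{prop:path}, $i(v)=i(\sigma v)$ whenever $\dot\gamma_v(\pi)$ is regular. For such $v$ we get $2i(v)=I'-m(v)$. These $v$ are dense and include all $v$ with $m(v)=m_0$. Since $i$ is lower semicontinuous, we conclude that $2i_0=I'-m_0$. This proves (1) and (3). Finally, (2) follows from \eqref{eq:index} and $i(\sigma v)\le i_0$.
\end{proof}

When $i_0=0$, the lemma makes the multiplicity constant. The construction of Allamigeon and Warner \cite{All,War} then applies, and we recall it.

\begin{proposition}\label{prop:blaschke}
If $M$ is simply connected and $i_0=0$, then every geodesic from $p$ minimizes exactly up to time $\pi$.
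\end{proposition}

\begin{proof}
By \eqref{eq:index}, $m$ is constant, so there are no exit points. By Lemma~\ref{lem:exit}, each component of a fiber of $f$ is a sphere. It has a neighborhood which $v\mapsto-\dot\gamma_v(\pi)$ identifies with the unit normal bundle of a small submanifold of $M$. Hence these spheres form a closed manifold $B$, the map $f$ induces an immersion $B\to M$, and $S_pM$ is the unit normal bundle of this immersion.

Glue the open ball of radius $\pi$ in $T_pM$ to a thin open normal disc bundle of $B$, by identifying $tv$ with $-(\pi-t)\dot\gamma_v(\pi)$ for $t$ near $\pi$. The result is a closed connected manifold. The map $\exp_p$ and the normal exponential map of $B$ fit together to a map from it to $M$. This map is a local diffeomorphism because $i_0=0$. It is therefore a covering, and so a diffeomorphism. Thus $\exp_p$ embeds the open ball of radius $\pi$.
\end{proof}

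It remains to understand the case $i_0>0$. We use broken geodesics \cite[\S16]{Mil}. Fix $k$ so large that $2\pi/\sqrt k$ is less than the injectivity radius of $M$. With $x_0=p$, put
\[
E(x_1,\dots,x_k)=k\sum_{j=1}^kd(x_{j-1},x_j)^2,\qquad P=\{E\le\pi^2\}\subset M^k .
\]
Let $e:P\to M$ be the endpoint map, and write $P_A=e^{-1}(A)$. The space $P_x$ models the paths from $p$ to $x$ of energy at most $\pi^2$. With $x_k=x$ fixed, the critical points of $E$ in $P_x$ are the geodesics from $p$ to $x$ of length $\sqrt E\le\pi$, with their usual index and nullity.

\begin{theorem}\label{thm:key}
If $i_0>0$, then $H^{i_0}(P_x)\ne0$ for some $x\in M\setminus Z$.
\end{theorem}

The proof takes place in the space
\[
X=\{(y,y')\in P\times P: e(y)=e(y')\}.
\]
We regard $(y,y')$ as the loop which follows $y$ and returns along $y'$. The group $G=\mathbb Z/2$ exchanges the factors, with fixed set $P$. We also write $e:X\to M$ for the common endpoint, and $X_A=e^{-1}(A)$. Put
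\[
\nu=n-1+I,\qquad r=n-1-m_0,\qquad \mu=i_0+m_0,
\]
so that
\begin{equation}\label{eq:degrees}
2\mu+r=\nu,\qquad \mu+r=n-1+i_0 .
\end{equation}
We need three lemmas.

\begin{lemma}\label{lem:loops}
We have $H^\nu(X)=\F$ and $H^j(X)=0$ for $j>\nu$. If $c\in X$ is any of the loops $\gamma_v|_{[0,2\pi]}$, then the generator of $H^\nu(X)$ vanishes on $X\setminus\{c\}$.
\end{lemma}

\begin{proof}
On broken geodesic loops at $p$ with $2k$ edges of lengths $\ell_j$, consider the energy $\widetilde E=2k\sum \ell_j^2$. Let $Q=\{\widetilde E\le4\pi^2\}$, which contains $X$.

We first check that $X\subset Q$ is a homotopy equivalence. This is the usual reparametrization by arclength, cf.~\cite{GH}. A loop in $Q$ has length $\ell\le2\pi$. Slide its vertices along it, linearly in arclength, until they are equally spaced. At time $t\in[0,1]$, the $j$th edge has length at most $(1-t)\ell_j+t\ell/2k$. By convexity, a half of the loop with initial energy $E$ has energy at most $(1-t)E+t\pi^2$ at time $t$. Since $\widetilde E$ is twice the sum of the energies of the halves, the homotopy preserves both $Q$ and $X$. It ends in $X$, as required.

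By Lemma~\ref{lem:gap}, the critical set of $\widetilde E$ at level $4\pi^2$ is a copy of $S_pM$, with nullity $n-1$ and index $I$. It is thus a nondegenerate critical manifold. Let $Q^\pm=\{\widetilde E\le4\pi^2\pm\varepsilon\}$ for small $\varepsilon>0$. Shorter geodesic loops have index plus nullity at most $I$. So $Q^-$ has no cohomology above degree $I$, and $I\le\nu-2$ because $n\ge3$. For $j\ge\nu$ we obtain
\[
H^j(Q)\cong H^j(Q^+)\cong H^j(Q^+,Q^-)\cong H^{j-I}(S^{n-1}).
\]
Under the Thom isomorphism, the generator in degree $\nu$ is the class supported on the ascending disc of $c$. This disc meets $Q$ only in $c$.
\end{proof}

\begin{lemma}\label{lem:sheet}
There is a smooth embedded $r$-disc $D$ which is open in $Z$ and for which $N^*D\setminus0$ is an open subset of $L$.
\end{lemma}

\begin{proof}
The compact set $f(\{m>m_0\})$ is empty or has Hausdorff dimension at most $r-1$. Since $Z$ contains an $r$-dimensional submanifold, the complement $Z'$ of this set in $Z$ is open and nonempty. On $\{m=m_0\}$ the map $f$ has constant rank $r$. So $Z'$ is covered by countably many compact sets, each contained in a submanifold $W\subset Z$ as in Lemma~\ref{lem:exit}(1). By Baire's theorem, one of these $W$ contains a nonempty open subset of $Z$. Let $z$ lie in this subset. There are no exit points in maximal rank, so $L$ and $N^*W$ coincide near all of $N^*_zW\setminus0$. By compactness of the unit conormal sphere, a small disc in $W$ around $z$ has the required properties.
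\end{proof}

The last lemma is standard Smith theory. We write $H^*_G$ for Borel equivariant cohomology, and $w\in H^1_G(\mathrm{pt})$ for the generator.

\begin{lemma}\label{lem:smith}
Let $A$ be a compact invariant subset of a smooth $G$-manifold, with fixed set $A^G$. Suppose that $H^\nu(A)=\F$ and $H^j(A)=0$ for $j>\nu$. If $\hat b\in H^\nu_G(A)$ vanishes on $A^G$, then its image in $H^\nu(A)$ is zero.
\end{lemma}

\begin{proof}
The groups $H^j_G(A,A^G)=H^j(A/G,A^G)$ vanish for large $j$ \cite[Chapter VII]{Bre}. So some power of $w$ annihilates $\hat b$. Consider the Gysin sequence
\[
H^j_G(A)\xrightarrow{\ \rho\ }H^j(A)\xrightarrow{\ \mathrm{tr}\ }H^j_G(A)\xrightarrow{\ w\ }H^{j+1}_G(A).
\]
Multiplication by $w$ is injective for $j>\nu$. Hence $w\hat b=0$, and $\hat b=\mathrm{tr}(u)$ for some $u\in H^\nu(A)$. If $\tau$ is the involution, then $\rho(\hat b)=u+\tau^*u$. This is zero since $H^\nu(A)=\F$.
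\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Suppose that $i_0>0$ and $H^{i_0}(P_x)=0$ for all $x\notin Z$.

\smallskip
\emph{Step 1: restriction to $Z$.} If $x\notin Z$, then all geodesics in $P_x$ are shorter than $\pi$, so their index plus nullity is at most $i_0$. Together with our assumption, this gives $H^j(P_x)=0$ for all $j\ge i_0$. Apply the Leray spectral sequence with compact supports to the proper maps $e$ over the $n$-manifold $M\setminus Z$. The fibers are $P_x$ and $P_x\times P_x$, so
\begin{align*}
H^j_{\mathrm{cpt}}(P\setminus P_Z)&=0\quad\text{for } j\ge n+i_0,\\
H^j_{\mathrm{cpt}}(X\setminus X_Z)&=0\quad\text{for } j\ge n+2i_0-1 .
\end{align*}
The space $P$ is contractible. Indeed, parallel transport of the edge vectors back to $p$ identifies it with a ball in $(T_pM)^k$. Also $\nu\ge n+2i_0$. The exact sequences of the pairs $(P,P_Z)$ and $(X,X_Z)$ now give
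\begin{equation}\label{eq:restrict}
H^{n-1+i_0}(P_Z)=0,\qquad H^j(X)\xrightarrow{\ \cong\ }H^j(X_Z)\quad\text{for }j\ge\nu .
\end{equation}
In particular, Lemma~\ref{lem:loops} holds with $X_Z$ in place of $X$.

\smallskip
\emph{Step 2: a class over $D$.} Take $D$ as in Lemma~\ref{lem:sheet}. Let $C\subset P_D$ consist of the geodesics $\gamma_v|_{[0,\pi]}$ with $\dot\gamma_v(\pi)\in N^*D$. Then $C$ is closed in $P_D$, and $C\cong D\times S^{m_0}$. These geodesics have nullity $m_0$, and they have index $i_0$ by Lemma~\ref{lem:gap}(3). By the Morse lemma with parameters, near any point of $C$ the manifold of broken geodesics ending in $D$ has coordinates $(u,\theta,y_-,y_+)$ with
\[
e=u\in\R^r,\qquad \theta\in\R^{m_0},\qquad y_-\in\R^{i_0},\qquad E=\pi^2-|y_-|^2+|y_+|^2,
\]
in which $C=\{y_-=0,\ y_+=0\}$. So $P_D$ is locally $\R^r\times\R^{m_0}\times\Gamma$, where $\Gamma=\{|y_+|\le|y_-|\}$. The pair $(\Gamma,\Gamma\setminus0)$ deformation retracts to $(\R^{i_0},\R^{i_0}\setminus0)$.

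The local cohomology of $P_D$ along $C$ is therefore the constant sheaf $\F$ in degree $i_0$. This gives Thom isomorphisms
\[
H^{j+i_0}_{C'}(P_D)\cong H^j_{C'}(C),
\]
natural in the closed subset $C'\subset C$. Let $\alpha\in H^\mu(P_D)$ be the image of the generator of $H^\mu_C(P_D)\cong H^{m_0}(C)$. It has two properties.
\begin{enumerate}
\item[(a)] $\Sq^j\alpha=0$ for $j>0$, because $H^{\mu+j}_C(P_D)=0$.
\item[(b)] For every smooth section $s$ of $C\to D$, the class $\alpha$ is the image of the generator $\alpha_s$ of $H^\mu_{s(D)}(P_D)$. Indeed, $H^{m_0}_{s(D)}(C)\to H^{m_0}(C)$ is an isomorphism since $m_0\ge1$.
\end{enumerate}

Fix $z\in D$, and let $\omega$ generate $H^r_{\{z\}}(D)$. The classes
\[
a=\alpha\cup e^*\omega,\qquad b=(\alpha\times\alpha)|_{X_D}\cup e^*\omega
\]
have supports in $P_z$ and $X_z$. As $D$ is open in $Z$, they extend by zero to $P_Z$ and $X_Z$. By \eqref{eq:degrees}, we obtain $a\in H^{n-1+i_0}(P_Z)$ and $b\in H^\nu(X_Z)$. By \eqref{eq:restrict}, $a=0$.

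\smallskip
\emph{Step 3: $b\ne0$.} Choose $v$ with $\dot\gamma_v(\pi)\in N_z^*D$. Then $\gamma_v|_{[0,\pi]}$ and $\gamma_{\sigma v}|_{[0,\pi]}$ both lie in $C$, and together they form the loop $c=\gamma_v|_{[0,2\pi]}\in X_Z$. Choose sections $s$ and $s'$ of $C$ through them. By (b), the class $b$ is the image of
\[
(\alpha_s\times\alpha_{s'})|_{X_D}\cup e^*\omega\in H^\nu_{\{c\}}(X_Z).
\]
We may choose the coordinates of Step 2 so that $\theta=0$ on each section. Near $c$, the space $X_Z$ is then $\R^r\times(\R^{m_0}\times\Gamma)\times(\R^{m_0}\times\Gamma)$. The displayed class is the product of the generators of the local cohomology of these three factors at their origins. By the K\"unneth formula, it generates $H^\nu_{\{c\}}(X_Z)=\F$.

By Step 1, the generator of $H^\nu(X_Z)$ vanishes off $c$. So the map $H^\nu_{\{c\}}(X_Z)\to H^\nu(X_Z)$ is onto, and $b\ne0$.

\smallskip
\emph{Step 4: $b=0$.} Steenrod's external square is a class $\mathrm{St}(\alpha)\in H^{2\mu}_G(P_D\times P_D)$ whose underlying class is $\alpha\times\alpha$. Its restriction to the diagonal is $\sum_j w^{\mu-j}\Sq^j\alpha$ \cite[Chapter VII]{SE}. By (a), this equals $w^\mu\alpha$. The map $e:X\to M$ is $G$-invariant, so
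\[
\hat b=\mathrm{St}(\alpha)|_{X_D}\cup e^*\omega
\]
extends by zero to a class in $H^\nu_G(X_Z)$ which lifts $b$. Its restriction to the fixed set $P_Z$ is $w^\mu a=0$. By Step 1 and Lemma~\ref{lem:smith}, $b=0$. This contradicts Step 3.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:pair}}

Now let $M$ be simply connected with positive spherical rank. Section~\ref{sec:point} applies at every point. By Lemma~\ref{lem:gap}, $\gamma(t+2\pi)=\gamma(t)$ for all geodesics $\gamma$ and all $t$, that is,
\begin{equation}\label{eq:periodic}
\phi_{2\pi}=\id .
\end{equation}
If $i_0=0$ at every point, then $M$ is a Blaschke manifold of diameter $\pi$ by Proposition~\ref{prop:blaschke}. It is then symmetric by Theorem~\ref{thm:blaschke}.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The map $v\mapsto(\gamma_v(0),\gamma_v(\pi))$ on the unit tangent bundle has rank at most $2n-2$. Its image $\mathcal Z\subset M\times M$ is thus a compact set of Hausdorff dimension at most $2n-2$. So the complement of $\mathcal Z$ is connected.

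Let $x_0$ vary in the definition of $P$. This gives a compact set $\mathcal P\subset M^{k+1}$, with the map $(x_0,x_k):\mathcal P\to M\times M$. For endpoints outside $\mathcal Z$, the number $\pi^2$ is a regular value of $E$. By Ehresmann's theorem for manifolds with boundary, $\mathcal P$ is a fiber bundle over the complement of $\mathcal Z$.

The given pair $(p,q)$ is not in $\mathcal Z$, since every geodesic of length $\pi$ ends at a conjugate point. All critical points in the fiber over $(p,q)$ are nondegenerate local minima. So this fiber has no cohomology in positive degrees, and neither does any other fiber outside $\mathcal Z$. By Theorem~\ref{thm:key}, $i_0=0$ at every point of $M$.
\end{proof}

We derive Theorem~\ref{thm:main} from the following statement, which holds in all dimensions.

\begin{theorem}\label{thm:zoll}
Let $M$ be a simply connected Zoll manifold. Suppose that every geodesic has a conjugate point of multiplicity at least two at time $\pi$. Then either $\phi_\pi=\id$, or $M$ is a compact rank one symmetric space of diameter $\pi/j$ with $j$ odd.
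\end{theorem}

\begin{proof}
By \eqref{eq:periodic}, the period is $2\pi/j$ for an integer $j$. If $j$ is even, then $\phi_\pi=\id$. If $j$ is odd, then $\phi_\pi=\phi_{\pi/j}$. So every geodesic has a conjugate point of multiplicity at least two at time $\pi/j$. After rescaling, we may assume that $j=1$.

Fix $p$, and suppose that $i_0>0$ there. Every nonconstant closed geodesic has length at least $2\pi$. The segments of length $2\pi$ form a connected family with constant nullity, so they all have index $I=2i_0+m_0$. Hence every nonconstant closed geodesic has index at least $I$ in the free loop space $\Lambda M$. Up to homotopy, $\Lambda M$ is therefore obtained from the constant loops by attaching cells of dimension at least $I$. The constant loops form a section of the fibration $\Lambda M\to M$, whose fiber is the based loop space $\Omega M$. So $\pi_l(\Omega M)\cong\pi_l(\Lambda M,M)=0$ for $0<l<I$. In particular,
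\[
H^{i_0}(\Omega M)=0 .
\]

Let $x\notin Z$. By Lemma~\ref{lem:gap}(2), every geodesic from $p$ to $x$ which is longer than $\pi$ has index at least $i_0+m_0\ge i_0+2$. The space of all paths from $p$ to $x$ is thus obtained from $P_x$ by attaching cells of dimension at least $i_0+2$. This does not change $H^{i_0}$, so $H^{i_0}(P_x)\cong H^{i_0}(\Omega M)=0$. This contradicts Theorem~\ref{thm:key}. Hence $i_0=0$ at every point, and $M$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both listed cases, the map $v\mapsto\exp_p(\pi v)$ is constant on $S_pM$ for every $p$. So these manifolds have positive spherical rank.

Conversely, let $M$ have positive spherical rank. By \eqref{eq:periodic} and Theorem~\ref{thm:berger}, $M$ is a Zoll topological sphere. We claim that $m_0$ is even at every point.

Along a geodesic $\gamma_v$, use a parallel orthonormal frame of the normal bundle. Let $J(t)$ be the matrix of Jacobi fields with $J(0)=0$ and $J'(0)=\mathrm{Id}$. The function $\det J$ is positive for small $t>0$. At each conjugate point it vanishes to order equal to the multiplicity. So its sign just before $2\pi$ is $(-1)^I$.

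On the other hand, \eqref{eq:periodic} shows that $J(2\pi)=0$ and that $J'(2\pi)$ is the inverse of the holonomy along $\gamma_v$. The holonomy has determinant $1$, since $M$ is orientable. So $\det J(t)$ is asymptotic to $(t-2\pi)^{n-1}$ as $t\to2\pi$. Therefore $m_0\equiv I\equiv n-1\equiv0 \pmod 2$, as claimed.

Thus all conjugate points at time $\pi$ have multiplicity at least two, and Theorem~\ref{thm:zoll} applies. Its two alternatives give (2) and (1), respectively. Since $M$ is a topological sphere, only the classical case of Theorem~\ref{thm:blaschke} is used.
\end{proof}

\section{Examples}

We finish with classical examples which show that the second alternative in Theorem~\ref{thm:main}, and the extra hypothesis in Theorem~\ref{thm:pair}, cannot be removed.

\begin{example}[Zoll and Weinstein, see {\cite[Chapter 4]{Besse}}]\label{ex:zoll}
Let $h:(-1,1)\to(-1,1)$ be a nonzero smooth odd function with compact support. On $S^n$, consider
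\[
g=\tfrac14\left((1+h(\cos t))^2\,dt^2+\sin^2t\;g_{S^{n-1}}\right),\qquad 0\le t\le\pi .
\]
Every geodesic lies in a totally geodesic surface of revolution, which is one of Zoll's surfaces scaled to have period $\pi$. So $g$ has positive spherical rank. With $x=\cos t$, the curvature of these surfaces is
\[
4\,\frac{1+h(x)-xh'(x)}{(1+h(x))^3}.
\]
The metric is not round. Its curvature is arbitrarily close to $4$ when $h$ is replaced by a small multiple. It is negative somewhere if $xh'(x)>1+h(x)$ for some $x$.
\end{example}

\begin{remark}
Positive spherical rank at a single point does not determine the metric either. Every rotationally symmetric metric on $S^n$ whose poles are at distance $\pi$ has this property at the poles. What remains true is Proposition~\ref{prop:blaschke}: in a simply connected manifold, if the first conjugate locus in $T_pM$ is a round sphere about the origin, then it is the cut locus. Thus, for such points, the constant multiplicity assumed by Allamigeon and Warner is automatic.
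\end{remark}

\end{document}
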